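# A quenched hydrodynamic limit with optimal error for all exchangeable coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Pitters proved a law of large numbers for finitely many coordinates of the block size spectrum of beta coalescents that come down from infinity. We show that, for every exchangeable coalescent and at all times, the whole spectrum is approximated by the Taylor coefficients of an explicit random function. The error has square-root order, with an absolute constant. For Λ-coalescents we deduce a deterministic approximation with a rate, a second-order expansion and, under regular variation, a stable functional limit theorem. We also find the speed of coming down from infinity of every Ξ-coalescent. It need not be deterministic.

## 1. Introduction

Let $\Pi$ be a coalescent started from singletons and $\Pi_n$ its restriction to $\{1,\dots,n\}$. Let $N(t)$ be the number of blocks of $\Pi(t)$. Write $X_0(t)$ for the number of blocks of $\Pi_n(t)$, write $X_i(t)$ for the number of those of size $i\ge1$, and put $X=(X_i)_{i\ge0}$.

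For the beta$(a,b)$ coalescent with $a<1$, Miller and Pitters [MP] proved that $n^{-1}X_i(tn^{a-1})\to\bar c_i(t)$ for each fixed $i$, as processes, where
$$\bar c_0(t)-\sum_{i\ge1}\bar c_i(t)x^i=\Big((1-x)^{a-1}+\frac{\Gamma(a+b)}{(2-a)\Gamma(b)}\,t\Big)^{1/(a-1)}.$$

The strongest related results known to me are the following.

* **First order.** Bertoin and Le Gall [BLG] obtained a hydrodynamic limit for block frequencies in terms of continuous-state branching processes. It applies to regularly varying Λ. Diehl and Kersting [DK] proved laws of large numbers for the block count and for external branches of all dust-free Λ-coalescents.
* **Speed.** Berestycki, Berestycki and Limic [BBL] found a deterministic $v$ with $N(t)/v(t)\to1$ as $t\downarrow0$, for every Λ-coalescent that comes down from infinity. Limic [L] extended this to Ξ-coalescents under a regularity condition. Without that condition she left open whether a deterministic speed exists, and how it compares with Kingman's speed $2/t$.
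* **Second order.** Limic and Talarczyk found the fluctuations of $N(t)$ when Λ has a density asymptotic to a power at $0$ [LT1], or an atom at $0$ [LT2]. Alberti, Boenkost and Cordero [ABC] found the fluctuations of a truncated spectrum in a different model, where large blocks merge faster.
* **Random approximations.** These are known for the block count when there is dust [KSW] and for some other classes that stay infinite [MV]. For Dirichlet Ξ-coalescents, [GMSS] obtain a random limit of the spectrum by Poisson approximation and represent it by a stochastic flow.

Theorem A below makes no assumption on the coalescent, covers all block sizes and all times, and has an error of optimal order. Corollary B answers Limic's questions. Theorem C and Corollary D extend the theorem of [MP] to all dust-free Λ, and give its exact rate and its fluctuations.

The use of Laplace exponents follows [BLG]. The linearisation of a Poisson integral equation in Section 6 is in the spirit of [LT1].

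## 2. Results

### Setting

Let $\Delta=\{y:y_1\ge y_2\ge\dots\ge0,\ \sum_j y_j\le1\}$. Put $y_0=1-\sum_{j\ge1}y_j$ and $\|y\|^2=\sum_{j\ge1}y_j^2$. In a *$y$-step*, each block independently chooses box $j\ge0$ with probability $y_j$. For each $j\ge1$, the blocks in box $j$ then merge.

Let $\Xi=\kappa\delta_0+\Xi_0$ be a finite measure on $\Delta$ with $\Xi_0(\{0\})=0$, and let $\nu(dy)=\Xi_0(dy)/\|y\|^2$. We use the Poisson construction of the Ξ-coalescent [S]. Let $\omega$ be a Poisson process on $(0,\infty)\times\Delta$ with intensity $ds\,\nu(dy)$. At each atom $(s,y_s)$ a $y_s$-step is performed. In addition, each pair of blocks merges at rate $\kappa$. Put
$$A_t=\kappa t+\sum_{s\le t}\|y_s\|^2,\qquad\text{so that }\ \mathbb EA_t=t\,\Xi(\Delta).$$
We discard the null set on which some $A_t$ is infinite or two atoms are simultaneous. We write $\mathbb P_\omega$ and $\mathbb E_\omega$ for probability and expectation given $\omega$.

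On $\mathbb H=\{z\in\mathbb C:\operatorname{Re}z\ge0\}$ define
$$h(z)=e^{-z}-1+z,\qquad \varphi_y(z)=\sum_{j\ge1}h(y_jz),\qquad f_y(z)=z-\varphi_y(z)=y_0z+\sum_{j\ge1}(1-e^{-y_jz}).$$
Let $U_t(z)\in\mathbb H$ be the solution of
$$U_t(z)=z-\frac\kappa2\int_0^tU_s(z)^2\,ds-\sum_{s\le t}\varphi_{y_s}(U_{s-}(z)).\tag{1}$$
Existence and uniqueness are proved in Section 4. When $\kappa=0$, $U_t$ is the composition of the maps $f_{y_s}$, $s\le t$, in order of time.

For $F$ analytic on $\{\operatorname{Re}z>0\}$, define the sequence $[F]=([F]_i)_{i\ge0}$, which depends on $n$, by
$$F(n(1-x))=[F]_0-\sum_{i\ge1}[F]_ix^i .$$
This is to be compared with
$$W_t(x):=\sum_{B\in\Pi_n(t)}(1-x^{|B|})=X_0(t)-\sum_{i\ge1}X_i(t)x^i.$$
Norms of sequences are $\ell^2$ norms.

### All exchangeable coalescents

**Theorem A.** *There is an absolute constant $C$ such that the following hold for every $\Xi$, $\omega$, $n\ge1$ and $t\ge0$.*

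*(a) For complex $|x|\le1$,*
$$\mathbb E_\omega\big|W_t(x)-U_t(n(1-x))\big|^2\le C\big(1+A_t+\operatorname{Re}U_t(n(1-x))\big).$$

*(b)* $\ \mathbb E_\omega\|X(t)-[U_t]\|^2\le C\,(U_t(n)+A_t)$.

*(c) For every $\lambda>0$,* $\ \mathbb P_\omega\big(\sup_{s\ge0}\|X(s)-[U_s]\|>\lambda\sqrt n\big)\le C/\lambda^2$.

Here $U_t(n)=[U_t]_0$ is the predicted number of blocks at time $t$.

The orders in (b) and (c) cannot be improved by any $\omega$-measurable centring. Indeed, let Ξ be a point mass at $(\frac12,0,\dots)$. After the first atom, $X_0=n-(\mathrm{Bin}(n,\frac12)-1)^+$ has conditional variance $\sim n/4$, while $U_t(n)\sim n/2$.

Let $p(t)\in\Delta$ be the ranked block frequencies of $\Pi(t)$, and let $U_t(\infty)=\lim_{n}\uparrow U_t(n)$.

**Corollary B.** *(a) For $z\in\mathbb H$,* $\ \mathbb E_\omega|f_{p(t)}(z)-U_t(z)|^2\le C(1+A_t+\operatorname{Re}U_t(z))$.

*(b) If $U_t(\infty)=\infty$, then $N(t)=\infty$ $\mathbb P_\omega$-a.s. Otherwise*
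$$\mathbb E_\omega(N(t)-U_t(\infty))^2\le C(U_t(\infty)+A_t).$$

*(c) For every Ξ-coalescent that comes down from infinity, almost surely*
$$\lim_{t\downarrow0}\frac{N(t)}{U_t(\infty)}=1,\qquad \liminf_{t\downarrow0}\,tN(t)\ge\frac2\kappa\ge\frac2{\Xi(\Delta)}\qquad(2/0=\infty).$$

*(d) There is a Ξ-coalescent that comes down from infinity for which no deterministic $v$ satisfies $N(t)/v(t)\to1$, even in probability. The measure Ξ can be chosen to give no mass to finitely supported $y$.*

### Λ-coalescents

Now let Ξ be carried by the points $(y,0,0,\dots)$, and identify it with a measure $\Lambda\ne0$ on $[0,1]$. Put
$$\psi(z)=\frac\kappa2z^2+\int h(yz)\,\nu(dy),\qquad \partial_tu_t(z)=-\psi(u_t(z)),\quad u_0(z)=z.$$
Thus $u_t$ is the Laplace exponent of the critical branching process with mechanism $\psi$. It maps $\mathbb H$ continuously into itself, is analytic in the interior, and satisfies $|u_t(z)|\le|z|$.

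Define $\tau_n$ and $\sigma_n$ by
$$\tau_n=n/\psi(n),\qquad \tau_n\,\psi(1/\sigma_n)=1.$$
Then $\sigma_n\to0$ if and only if $\int y^{-1}\Lambda(dy)=\infty$, that is, if and only if there is no dust.

Let $\tilde\omega$ be the compensated Poisson measure and $L_t=\int_0^t\!\int y\,\tilde\omega(ds,dy)$. Suppressing the argument $z$, set
$$Y_t=-u_tL_t+\int_0^te^{-\int_s^t\psi'(u_r)dr}\big(u_s\psi'(u_s)-\psi(u_s)\big)L_s\,ds.\tag{2}$$

**Theorem C.** *Let $\Lambda\neq0$ be arbitrary and $T<\infty$.*

*(a) With $C_T$ depending only on $T$,*
$$\mathbb E\sup_{t\le T\tau_n}\|X(t)-[u_t]\|\le C_T\,n\sigma_n .$$

*(b) For each $i\ge0$, as $n\to\infty$,*
$$\sup_{t\le T\tau_n}\big|X_i(t)-[u_t]_i-[Y_t]_i\big|=O_{\mathbb P}\big(n\sigma_n^2+\sqrt n\big).$$

For $\alpha\in(1,2]$ put $g_t(z)=(z^{1-\alpha}+(\alpha-1)t)^{1/(1-\alpha)}$, and define $c_i(t)$ by $g_t(1-x)=c_0(t)-\sum_{i\ge1}c_i(t)x^i$. Let $\xi$ be the stable process without negative jumps such that $\mathbb Ee^{-q\xi_t}=e^{tq^\alpha}$. Below, $\Rightarrow$ denotes convergence in law in $D([0,\infty),\mathbb R^{d+1})$ with the $J_1$ topology, for any fixed $d$.

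**Corollary D.** *(a) Let $\psi$ be regularly varying at infinity with index $\alpha\in(1,2]$. If $\alpha=2$, assume also that $\sqrt n\,\sigma_n\to\infty$. Then $[u_{t\tau_n}]_i/n\to c_i(t)$ and*
$$\Big(\frac{X_i(t\tau_n)-[u_{t\tau_n}]_i}{n\sigma_n}\Big)_{i\le d}\Rightarrow\Big(-c_i(t)\,\xi_t-(\alpha-1)\,c_i'(t)\int_0^t\xi_s\,ds\Big)_{i\le d}.$$

*(b) For the beta$(a,b)$ coalescent with $a<1$, put $\alpha=2-a$ and $G=\frac{\Gamma(a+b)}{(1-a)(2-a)\Gamma(b)}$. Then*
$$\mathbb E\sup_{t\le T}\|n^{-1}X(tn^{a-1})-\bar c(t)\|=O\big(n^{-\frac{1-a}{2-a}}\big).$$
*This rate is exact, since*
$$n^{\frac{1-a}{2-a}}\Big(\frac{X_i(tn^{a-1})}n-\bar c_i(t)\Big)_{i\le d}\Rightarrow\Big(-\bar c_i(t)\,\xi_{Gt}-(1-a)\,\bar c_i'(t)\int_0^t\xi_{Gs}\,ds\Big)_{i\le d}.$$

So the fluctuations of all coordinates consist of one random change of amplitude and one random shift of time. When $\sigma_n$ is of order $n^{-1/2}$, for example when $\kappa>0$, Theorem C bounds the fluctuations but does not identify their law.

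## 3. One merger event

In this section and the next, $C,C_1,\dots$ are absolute constants. Fix $y\in\Delta$ and drop it from the notation. For $u>0$ put
$$\eta(u)=\varphi(u)/u,\qquad r(u)=1-\eta(u)=f(u)/u,$$
with $\eta(0)=0$ and $r(0)=1$. For $z\in\mathbb H$ put
$$\delta(z)=\operatorname{Re}f(z)-f(\operatorname{Re}z)=\sum_{j\ge1}\delta_j(z),\qquad\delta_j(z)=e^{-y_j\operatorname{Re}z}\big(1-\cos(y_j\operatorname{Im}z)\big)\ge0.$$
In particular $f$ maps $\mathbb H$ into itself. We often use $|h(z)|\le\min(2|z|,|z|^2/2)$ on $\mathbb H$.

**Lemma 1.** *On $(0,\infty)$, the functions $f$ and $\eta$ are nondecreasing and $\eta(u)/u$ is nonincreasing. For $u\ge0$ and $z,z'\in\mathbb H$,*
$$\min(u,u^2)\le e\,h(u),\qquad \sum_{j\ge1}y_j\min(1,y_ju)\le e\,\eta(u),\tag{3}$$
$$\eta(u)\le\|y\|^2f(u),\tag{4}$$
$$|f(z)-f(z')|\le r\big(\max(\operatorname{Re}z,\operatorname{Re}z')\big)\,|z-z'|.\tag{5}$$

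*Proof.* The function $h(u)/u$ increases, $h(u)/u^2=\int_0^1(1-\theta)e^{-\theta u}d\theta$ decreases, and $h(1)=1/e$. Also $f'\ge0$. This gives the monotonicity statements and (3).

By $1-e^{-v}\ge v/(1+v)$ and Jensen's inequality,
$$r(u)\ge y_0+\sum_{j\ge1}\frac{y_j}{1+y_ju}\ge\frac1{1+u\|y\|^2},$$
which rearranges to (4).

Finally, $|f'(z)|\le f'(\operatorname{Re}z)$, and $f'$ is nonincreasing on $[0,\infty)$. Let $m$ be the maximum in (5). The average of $|f'|$ over the segment $[z,z']$ is then at most $\int_0^1f'(\theta m)\,d\theta=r(m)$. ∎

Take a partition with finitely many blocks, all finite, and take $|x|\le1$. Put $x_B=x^{|B|}$, $w_B=1-x_B$, $W=\sum_Bw_B$ and $S=\operatorname{Re}W$. Let $W'$ be the value of $W$ after a $y$-step.

**Lemma 2.** *There is an absolute constant $\gamma\ge1$ such that*
$$|\mathbb EW'-f(W)|\le\gamma\,\eta(S),\qquad \operatorname{Var}W':=\mathbb E|W'-\mathbb EW'|^2\le\gamma\big[\eta(S)(1+f(S))+\delta(W)\big].$$

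*Proof.* Let $J_B$ be the box chosen by $B$, and let $P_j=\prod_{B:J_B=j}x_B$. Then
$$W'=\sum_{B:J_B=0}w_B+\sum_{j\ge1}(1-P_j),\qquad \mathbb EP_j=\prod_B(1-y_jw_B).\tag{6}$$
If $|1-w|\le1$ and $0\le p\le1$, then
$$|w|^2\le2\operatorname{Re}w\le4,\qquad\text{and hence}\qquad|1-pw|\le e^{-p(1-p)\operatorname{Re}w}.\tag{7}$$

*The mean.* We have $\sum_B|h(pw_B)|\le p^2S$. Telescoping the two products and using (7) gives
$$\beta(p):=\Big|e^{-pW}-\prod_B(1-pw_B)\Big|\le\sqrt e\,p^2S\,e^{-p(1-p)S}.$$
For $p\le\frac12$ this is at most $2p$. For $p>\frac12$ we have $\beta(p)\le2<4p$. Hence
$$\beta(p)\le4p\min(1,pS).\tag{8}$$
By (6) and (3), $|\mathbb EW'-f(W)|\le\sum_{j\ge1}\beta(y_j)\le4e\,\eta(S)$.

*The variance when $\eta(S)\le\frac12$.* The Efron–Stein inequality [BLM, Theorem 3.1] states that $\operatorname{Var}W'\le\sum_B\mathbb E|W'-T_B|^2$ whenever $T_B$ is a function of $(J_{B'})_{B'\ne B}$. It extends to complex variables by taking real and imaginary parts.

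Let $W'_{-B}$ be computed with $B$ removed. Then $W'=W'_{-B}+w_BZ_B$. Here $Z_B=1$ if $J_B=0$, and otherwise $Z_B$ is the product of the $x_{B'}$ over the other blocks in the box of $B$. Taking $T_B=W'_{-B}+w_B$ and using (7) twice,
$$\operatorname{Var}W'\le4\sum_B\operatorname{Re}w_B\cdot\operatorname{Re}\mathbb E(1-Z_B),\qquad \mathbb E(1-Z_B)=\sum_{j\ge1}y_j\Big(1-\prod_{B'\ne B}(1-y_jw_{B'})\Big).$$
By (8), the last product is within $2y_j+\beta(y_j)\le6y_j$ of $e^{-y_jW}$. Therefore
$$\operatorname{Var}W'\le4\sum_{j\ge1}y_jS\,(1-\operatorname{Re}e^{-y_jW})+24S\|y\|^2 .$$
The $j$th summand is at most $2y_jS$ if $y_jS>1$, and at most $(y_jS)^2+\delta_j(W)$ otherwise. Also $y_jS\le(1+S)\min(1,y_jS)$. So (3) gives
$$\operatorname{Var}W'\le C[(1+S)\eta(S)+\delta(W)].$$
This suffices, because $S\le2f(S)$ when $\eta(S)\le\frac12$.

*The variance when $\eta(S)>\frac12$.* It is enough to show that $\operatorname{Var}W'\le C[1+f(S)+\delta(W)]$. We split (6) into three parts and bound the variance of each.

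Box $0$ has variance at most $y_0\sum_B|w_B|^2\le2y_0S\le2f(S)$.

There are at most three boxes $j\ge1$ with $y_j>\frac14$. Together they have variance at most $9$.

For the remaining boxes, the diagonal terms satisfy
$$\sum_j\operatorname{Var}P_j\le\sum_j\mathbb E|1-P_j|^2\le2\operatorname{Re}\mathbb EW'\le2\big(f(S)+\delta(W)+4e\big),$$
because every term of $W'$ in (6) has nonnegative real part. For $j\ne k$, with $p=y_j\le\frac14$ and $q=y_k\le\frac14$, the covariance is
$$\mathbb EP_j\bar P_k-\mathbb EP_j\,\mathbb E\bar P_k=\prod_B(1-pw_B-q\bar w_B)-\prod_B(1-pw_B)(1-q\bar w_B).$$
Corresponding factors differ by $pq|w_B|^2$. By (7), both have modulus at most $e^{-(p+q)\operatorname{Re}w_B/2}$; for the first factor, apply (7) to $(pw_B+q\bar w_B)/(p+q)$. Telescoping bounds the modulus of the covariance by $2\sqrt e\,S\,pq\,e^{-(p+q)S/2}$. Since $ve^{-v/2}\le1-e^{-v}$ for $v\ge0$, the sum over $j\neq k$ is at most
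$$2\sqrt e\,S\Big(\sum_{j\ge1}y_je^{-y_jS/2}\Big)^2\le2\sqrt e\sum_{j\ge1}y_jS\,e^{-y_jS/2}\le2\sqrt e\,f(S).\qquad∎$$

## 4. Proof of Theorem A

We first prove the theorem for a finite deterministic sequence of steps. In that setting $U$ is the composition of the corresponding maps $f_y$, and $A$ is the sum of the $\|y\|^2$. We then pass to the limit.

### Part (a) for finitely many steps

Consider one step $y$. Let $\mathcal F$ be the past, and let primes on random variables denote values after the step. Put
$$V=U(n(1-x)),\qquad D=W-V,\qquad S=\operatorname{Re}W,\qquad R=\operatorname{Re}V,\qquad m=\max(R,S).$$
Note that $R$ is deterministic and that $\min(R,S)\ge m-|D|$. Abbreviate $\eta=\eta(m)$ and $r=r(m)$. By (5) and Lemma 2,
$$\mathbb E[|D'|^2\mid\mathcal F]\le\big(r|D|+\gamma\eta(S)\big)^2+\gamma\big[\eta(S)(1+f(S))+\delta(W)\big],\tag{9}$$
$$\mathbb E[S'\mid\mathcal F]\ge f(S)+\delta(W)-\gamma\eta(S).$$

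We use the Lyapunov function
$$F=|D|^2-4\gamma S,$$
for which the terms $\delta(W)$ have a favourable total sign. Using $\eta(S)\le\eta\le1$ and then $f(S)\ge rS$,
$$\begin{aligned}\mathbb E[F'\mid\mathcal F]&\le r^2|D|^2+2\gamma r\eta|D|-\gamma(4-\eta)f(S)+C\eta\\&\le r^2|D|^2+2\gamma r\eta|D|-4\gamma rS+\gamma r\eta S+C\eta.\end{aligned}$$
Let $\rho(u)=r(u)(1+r(u))/2\in[0,1]$, so that $\rho(m)=r^2+r\eta/2=r-r\eta/2$. Then
$$\mathbb E[F'\mid\mathcal F]-\rho(m)F\le r\eta\big(-\tfrac12|D|^2+2\gamma|D|-\gamma S\big)+C\eta\le-\gamma\eta f(m)+C_1\eta.\tag{10}$$
The last step uses $S\ge m-|D|$, $rm=f(m)$ and $-\frac12|D|^2+3\gamma|D|\le\frac92\gamma^2$.

Next we replace the random factor $\rho(m)$ by the deterministic factor $\rho(R)$. We claim that
$$\rho(m)F\le\rho(R)F+\tfrac\gamma2\,\eta f(m)+C\eta.\tag{11}$$
We have $0\le\rho(R)-\rho(m)\le\frac32(r(R)-r)$, so (11) is clear if $F\ge0$.

Suppose $F<0$. Then $|F|\le4\gamma m$ and $|D|^2\le4\gamma m$, so $m-\sqrt{4\gamma m}\le R\le m$. Hence there is an absolute constant $m_0$ such that $m\ge m_0$ implies $R>0$ and $m/R-R/m\le\frac1{12}$.

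* If $m\ge m_0$, Lemma 1 gives $r(R)\le rm/R$ and $\eta(R)\ge\eta R/m$. So $r(R)-r=r(R)\eta-r\,\eta(R)\le r\eta/12$. Therefore $(\rho(R)-\rho(m))|F|\le\frac\gamma2\eta f(m)$.
* If $m<m_0$, then $r(R)-r\le\eta$ gives $(\rho(R)-\rho(m))|F|\le6\gamma m_0\eta$.

This proves (11). Combining it with (10),
$$\mathbb E[F'\mid\mathcal F]\le\rho(R)F+\eta\big(C_2-\tfrac\gamma2f(m)\big)\le\rho(R)F+C_3\|y\|^2 .$$
For the last inequality, the bracket is positive only if $f(m)\le2C_2/\gamma$, and then (4) applies.

Initially $F\le0$. By induction, $\mathbb EF\le C_3A$ after any number of steps. With $d^2=\mathbb E|D|^2$, this gives $d^2\le C_3A+4\gamma(R+d)$. Hence $d^2\le C(1+A+R)$, which is (a).

### Part (b) for finitely many steps

Let $\|D\|$ be the $L^2$ norm of $x\mapsto D(x)$ for the uniform probability on the unit circle. By Parseval's identity, $\|D\|=\|X-[U]\|$. The mean of $\operatorname{Re}U(n(1-x))$ over the circle is $U(n)$. So (a) gives $\mathbb E\|D\|^2\le C(1+A+U(n))$.

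Inequality (4) says that $1/f(u)-1/u\le\|y\|^2$. Hence
$$1/U(n)\le1/n+A.\tag{12}$$
Thus $U(n)+A\ge(1+A)^{-1}+A\ge1$, and (b) follows.

### Part (c) for finitely many steps

Suppose there are $k\ge2$ blocks before the step. Then $S\le2k$ and $|\operatorname{Im}W|\le k$. By Lemma 1,
$$\eta(S)\le\varphi(k),\qquad\eta(S)f(S)\le\varphi(S)\le4\varphi(k),\qquad\delta(W)\le\sum_{j\ge1}\min(y_jk,y_j^2k^2)\le e\varphi(k).$$
Since $r\le1-\eta(S)$, convexity gives $(r|D|+\gamma\eta(S))^2\le|D|^2+\gamma^2\eta(S)$. So (9) yields
$$\mathbb E[\|D'\|^2\mid\mathcal F]\le\|D\|^2+C_4\varphi(k).$$

For $p\in[0,1]$, the weighted AM–GM inequality gives
$$p+(1-p)^k\ge(1-p)^{(1-p)(k-1)}\ge e^{-p(k-1)}.$$
Hence the expected number of blocks lost in the step is
$$\sum_{j\ge1}\big(ky_j-1+(1-y_j)^k\big)\ge\varphi(k-1)\ge\varphi(k)/4 .$$

It follows that $\|D\|^2+4C_4X_0$, stopped when $X_0$ reaches $1$, is a nonnegative supermartingale started at $4C_4n$. After that time $|W|\le2$, and $|V|$ is nonincreasing by (5). So $\|D\|$ never exceeds its value at that time by more than $4$. The maximal inequality for nonnegative supermartingales now gives (c) for $\lambda\ge8$. For $\lambda<8$, (c) is trivial once $C\ge64$.

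### Passage to continuous time

Fix $\omega$. For an integer $\ell\ge1$ define a locally finite sequence of steps as follows.

* Keep the atoms of $\omega$ with $\|y\|^2>1/\ell$.
* If $\kappa>0$, add a *grid step* $(1/\ell,0,\dots)$ at each positive multiple of $1/(\kappa\ell^2)$. In case of a tie, the atom goes first.

Let $\Pi^\ell_n$, $U^\ell$ and $A^\ell$ be the corresponding objects. Then $A^\ell_t\le A_t$.

*Convergence of the flows.* Fix $T$ and $\varrho$, and let $z\in\mathbb H$ with $|z|\le\varrho$. By (5), $U^\ell_t(z)$ stays in $\{w\in\mathbb H:|w|\le\varrho\}$. On this set $|\varphi_y|\le\varrho^2\|y\|^2/2$ and $|\varphi_y'|\le\varrho\|y\|^2$. In particular $U^\ell(z)$ has variation at most $\varrho^2A_T/2$ on $[0,T]$.

A grid step subtracts $w^2/(2\ell^2)+O(\ell^{-3})$ from the current value $w$. So the grid steps add up to $\frac\kappa2\int_0^t(U_s^\ell)^2ds+O(1/\ell)$. The sum of $\|y\|^2$ over the dropped atoms in $[0,T]$ tends to $0$. Hence $U^\ell$ satisfies (1) up to an error that tends to $0$ uniformly in $t\le T$ and $|z|\le\varrho$.

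The coefficients of (1) are $\varrho$-Lipschitz with respect to $dA$. By Gronwall's lemma for the measure $dA$, the $U^\ell$ converge uniformly on compact sets to a solution $U$ of (1), and this solution is unique. The limit is continuous in $z$, analytic in the interior of $\mathbb H$, and right-continuous in $t$ uniformly for bounded $z$. It satisfies $|U_t(z)|\le|z|$ and (12). For real $z$ it is nondecreasing in $z$ and nonincreasing in $t$.

*Convergence of the chains.* Realise each step by sampling boxes for the labels $1,\dots,n$ and giving the $i$th block, in order of least elements, the box of label $i$. This defines a partition of the labels, which is nontrivial with probability at most $\binom n2\|y\|^2$. So only finitely many atoms in $[0,T]$ are nontrivial, and for large $\ell$ none of these is dropped.

A grid step joins exactly one given pair of labels with probability $\ell^{-2}(1+o(1))$. It joins three or more labels with probability $O(\ell^{-3})$. So the nontrivial grid steps converge in law to independent rate-$\kappa$ Poisson processes, one for each pair. Their points almost surely avoid the times of the atoms of $\omega$ and any given times. Thus $\Pi^\ell_n\to\Pi_n$ under $\mathbb P_\omega$, in finite-dimensional distributions.

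The state space is finite, so (a) and (b) pass to the limit. So does (c) with the supremum restricted to a finite set of times. Right-continuity then gives (c) in full. ∎

## 5. Proof of Corollary B

**(a)** Under $\mathbb P_\omega$ the partition $\Pi(t)$ is exchangeable. Let $n_j$, $j\ge1$, count the integers up to $n$ in its block of frequency $p_j(t)>0$. Let $n_0$ count those that are singletons of $\Pi(t)$. By Kingman's paintbox theorem and Scheffé's lemma, $(n_j/n)_{j\ge0}\to(p_j(t))_{j\ge0}$ in $\ell^1$, almost surely. Hence
$$W_t(e^{-z/n})=n_0(1-e^{-z/n})+\sum_{j\ge1}(1-e^{-zn_j/n})\to f_{p(t)}(z).$$
Apply Theorem A(a) and Fatou's lemma.

**(b)** We have $X_0(t)\uparrow N(t)$ as $n\to\infty$, and $\mathbb E_\omega(X_0(t)-U_t(n))^2\le C(U_t(n)+A_t)$. Use Chebyshev's inequality if $U_t(\infty)=\infty$, and Fatou's lemma otherwise.

**(c)** By (b) and monotonicity, for almost every $\omega$ we have $U_t(\infty)<\infty$ for all $t>0$. By (12), $U_t(\infty)\ge1/A_t\to\infty$ as $t\downarrow0$.

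Fix such an $\omega$, and consider the intervals
$$I_k=\{t\in(0,1]:k^2\le U_t(\infty)<(k+1)^2\}.$$
For $t\in I_k$, (b) gives $\mathbb E_\omega(N(t)-k^2)^2\le C(k^2+A_1)$. Since $N$ is monotone, Fatou's lemma at the two ends of $I_k$ gives a bound of the same form for $\mathbb E_\omega\sup_{t\in I_k}(N(t)-k^2)^2$. By Chebyshev and Borel–Cantelli, $\sup_{I_k}|N-k^2|\le k^{7/4}$ for all large $k$. Hence $N(t)/U_t(\infty)\to1$.

The chain rule applied to (1), together with (4), gives
$$\frac1{U_t(\infty)}\le\frac{\kappa t}2+\sum_{s\le t}\|y_s\|^2 .$$
The sum is a driftless subordinator, so it is almost surely $o(t)$ as $t\downarrow0$ [B, Proposition III.8]. This proves the second claim.

**(d)** For $k\ge1$, let $y^{(k)}$ have $2^k$ entries equal to $2^{-k-j}$ for each $j\ge1$. Its entries sum to $1$, and $\|y^{(k)}\|^2=2^{-k}/3$. Take $\kappa=0$ and $\nu=\sum_k\delta_{y^{(k)}}$. Then Ξ is finite.

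Let $K\ge10$ be even. If $u\le4^K$ and $k\le K/2$, then
$$f_{y^{(k)}}(u)\le2^k\sum_{j\ge1}\min(1,u2^{-j})\le2^{K/2}(2K+1)\le2^K.$$
Such atoms arrive at rate $K/2$. Apply this with $2^iK$ in place of $K$, for each $i\ge0$. The time for $U_t(n)$ to reach $[0,2^K]$ then has mean at most $\sum_{i\ge0}2/(2^iK)=4/K$, for every $n$. Therefore
$$\mathbb P(U_t(\infty)>2^K)\le4/(Kt),$$
and by (b) the coalescent comes down from infinity.

Now take $t=8/K$. On the one hand, $\mathbb P(U_t(\infty)\le2^K)\ge\frac12$. On the other hand, with probability $e^{-16}$ no atom with $k\le2K$ occurs by time $t$. Independently, the other atoms contribute to $A_t$ an amount with mean at most $4^{-K}/2$. Since $U_t(\infty)\ge1/A_t$,
$$\mathbb P(U_t(\infty)\ge4^K)\ge e^{-16}/2 .$$
Letting $K\to\infty$ shows that $U_t(\infty)/v(t)$ cannot tend to $1$ in probability for a deterministic $v$. By (c), neither can $N(t)/v(t)$. ∎

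## 6. Proof of Theorem C

Write $\tau=\tau_n$ and $\sigma=\sigma_n$. All suprema are over $[0,T\tau]$.

The function $\psi(q)/q$ is nondecreasing and $\psi(q)/q^2$ is nonincreasing. Hence $\psi(\sqrt n)\ge\psi(n)/n$, which means that $\sqrt n\le n\sigma$. By (3),
$$\tau\int\min(y/\sigma,\,y^2/\sigma^2)\,\nu(dy)\le e.\tag{13}$$
Also $|\psi'(z)|\le\kappa|z|+\int y\min(2,y|z|)\,\nu(dy)$ on $\mathbb H$. So (3) gives
$$|\psi'(z)|\le6\,\psi(q)/q\qquad(z\in\mathbb H,\ |z|\le2q).\tag{14}$$

Let $z=n(1-x)$ with $|x|\le1$, and now put $D_t=U_t(z)-u_t(z)$. Compensating the sum in (1) gives
$$D_t=-\int_0^t(\psi(U_s)-\psi(u_s))\,ds-M_t,\qquad M_t=\int_0^t\!\!\int h(yU_{s-})\,\tilde\omega(ds,dy).\tag{15}$$
Here $|h(yU_{s-})|\le4ny$. By (14) with $q=n$,
$$|D_t|\le|M_t|+\frac6\tau\int_0^t|D_s|\,ds.\tag{16}$$

**(a)** Take $L^2$ norms over $|x|=1$. Split $M$ at $y=\sigma$. Use Doob's $L^2$ inequality for the small jumps and a first-moment bound for the large ones. By (13),
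$$\mathbb E\sup\|M_t\|\le8n\Big(T\tau\int_{y\le\sigma}y^2\,\nu(dy)\Big)^{1/2}+8nT\tau\int_{y>\sigma}y\,\nu(dy)\le C_Tn\sigma .$$
By (16) and Gronwall's lemma, $\sup\|D_t\|\le e^{6T}\sup\|M_t\|$. By Parseval's identity, $\|D_t\|=\|[U_t]-[u_t]\|$. Finally, Theorem A(c) gives
$$\mathbb E\sup\|X(t)-[U_t]\|\le C\sqrt n\le Cn\sigma.$$
This proves (a).

**(b)** Take $|x|=\frac12$ and $K\ge\max(1,2eT)$. Let $\Omega_K$ be the event that $\omega$ has no atom with $y>K\sigma$ by time $T\tau$. By (13), $\mathbb P(\Omega_K^c)\le eT/K\le\frac12$. Let $\mathbb E_K$ be expectation given $\Omega_K$. In the rest of this proof, $C$ depends only on $T$ and $K$.

Given $\Omega_K$, the process $\omega$ on $[0,T\tau]$ is Poisson with its intensity restricted to $y\le K\sigma$. Let $H$ be a predictable integrand with $|H(s,y)|\le y\,\zeta_s$. Its integral against $\tilde\omega$ is then a martingale, coming from $y\le K\sigma$, plus a drift, coming from $y>K\sigma$. Doob's inequality for the former, Cauchy–Schwarz for the latter, and (13) give
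$$\mathbb E_K\sup\Big|\int_0^t\!\!\int H\,d\tilde\omega\Big|^2\le C\sigma^2\sup_s\mathbb E_K\zeta_s^2 .$$
Apply this first to $M$, using (16), and then to $H=yD_{s-}$. We obtain
$$\mathbb E_K\sup|D_t|^2\le Cn^2\sigma^2,\qquad\mathbb E_K\sup\Big|\int_0^tD_{s-}\,dL_s\Big|\le Cn\sigma^2.\tag{17}$$

Write $M_t=\int_0^tU_{s-}\,dL_s-Q_t$, where $Q_t=\int_0^t\!\int(1-e^{-yU_{s-}})\,d\tilde\omega$. The integrand of $Q$ has modulus at most $2\min(1,ny)$. By Doob's inequality and (3),
$$\mathbb E_K\sup|Q_t|^2\le2\,\mathbb E\sup|Q_t|^2\le C\tau\psi(n)=Cn.\tag{18}$$

Integration by parts in (2) shows that $Y_t=-\int_0^t\psi'(u_s)Y_s\,ds-\int_0^tu_s\,dL_s$. Subtracting this from (15), we find that $Z=D-Y$ satisfies
$$Z_t=-\int_0^t\psi'(u_s)Z_s\,ds-\int_0^t\varepsilon_s\,ds-\int_0^tD_{s-}\,dL_s+Q_t,\tag{19}$$
where $\varepsilon_s=\psi(U_s)-\psi(u_s)-\psi'(u_s)D_s$.

It remains to bound $\varepsilon_s$. We have
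$$\operatorname{Re}\psi(u_s)\le\psi(\operatorname{Re}u_s)\le6\operatorname{Re}u_s/\tau,$$
and therefore
$$\operatorname{Re}u_s\ge ne^{-6T}/2\qquad(s\le T\tau).\tag{20}$$
Moreover $\psi''(w)=\int e^{-yw}\Lambda(dy)$. So $|\psi''(w)|\le\psi''(\operatorname{Re}w)$, and $\psi''$ is nonincreasing on $[0,\infty)$. Since $\operatorname{Re}U_s\ge0$, Taylor's formula gives
$$|\varepsilon_s|\le|D_s|^2\int_0^1\psi''(\theta\operatorname{Re}u_s)\,d\theta=|D_s|^2\,\frac{\psi'(\operatorname{Re}u_s)}{\operatorname{Re}u_s}\le\frac{C|D_s|^2}{n\tau}.$$

Insert this, (17) and (18) into (19). By (14) and Gronwall's lemma,
$$\mathbb E_K\sup|Z_t|\le C(n\sigma^2+\sqrt n),$$
uniformly on $|x|=\frac12$. Cauchy's formula gives the same bound, multiplied by $2^i$, for $\mathbb E_K\sup|[U_t]_i-[u_t]_i-[Y_t]_i|$. Since $K$ is arbitrary, Theorem A(c) completes the proof. ∎

## 7. Proof of Corollary D

**(a)** The sequence $\sigma_n$ is regularly varying with index $-(\alpha-1)/\alpha$. So in all the cases considered, $\sigma_n\to0$ and $\sqrt n\,\sigma_n\to\infty$. This forces $\kappa=0$, since $\kappa>0$ would give $\sigma_n\sim n^{-1/2}$. The remainder in Theorem C(b) is therefore $o_{\mathbb P}(n\sigma_n)$, and it remains to find the limit of $Y$.

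By (14), the functions $z\mapsto\psi(qz)/\psi(q)$ are equi-Lipschitz on bounded subsets of $\mathbb H$. As $q\to\infty$ they converge to $z^\alpha$ for real $z>0$. By Vitali's theorem they converge locally uniformly on $\mathbb H$, and their derivatives converge locally uniformly in the interior.

Consequently the exponent $\psi(z/\sigma_n)/\psi(1/\sigma_n)$ of the Lévy process $L^n_t=L_{t\tau_n}/\sigma_n$ converges to $z^\alpha$ on the imaginary axis. For Lévy processes this implies $L^n\Rightarrow\xi$ in the $J_1$ topology [JS, Corollary VII.3.6].

Put $\psi_n(z)=\psi(nz)/\psi(n)$ and $g^n_t(z)=u_{t\tau_n}(nz)/n$, so that $\partial_tg^n=-\psi_n(g^n)$. For $|z-1|=\frac12$ and $t\le T$, (20) keeps $g^n_t(z)$ in a fixed compact subset of the open half-plane. By Gronwall's lemma, $g^n$ converges uniformly to the solution of $\partial_tg=-g^\alpha$, $g_0=z$. That solution is $g_t(z)$.

By (2),
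$$\frac{Y_{t\tau_n}(nz)}{n\sigma_n}=-g^n_tL^n_t+\int_0^te^{-\int_s^t\psi_n'(g^n_r)dr}\big(g^n_s\psi_n'(g^n_s)-\psi_n(g^n_s)\big)L^n_s\,ds .$$
The kernel converges uniformly to
$$\frac{g_t^\alpha}{g_s^{\alpha}}\,(\alpha-1)g_s^\alpha=-(\alpha-1)\,\partial_tg_t.$$
The variables $\sup_{t\le T}|L^n_t|$ are tight. So Cauchy's formula gives $[u_{t\tau_n}]_i/n\to c_i(t)$ and
$$\frac{[Y_{t\tau_n}]_i}{n\sigma_n}=-c_i(t)L^n_t-(\alpha-1)c_i'(t)\int_0^tL^n_s\,ds+o_{\mathbb P}(1),$$
uniformly in $t\le T$. Jointly in $i\le d$, the main term is a $J_1$-continuous function of $L^n$. This proves (a).

**(b)** For $z\in\mathbb H$ we have $\int_0^\infty h(yz)\,y^{a-3}dy=\Gamma(a-2)z^{2-a}$. Also $|h(yz)|\le2y|z|$, and
$$\int_0^\infty y^{a-2}\,\big|(1-y)^{b-1}\mathbf 1_{\{y<1\}}-1\big|\,dy<\infty .$$
Hence $\psi(z)=Gz^\alpha+O(|z|)$ on $\mathbb H$. It follows that $n^{a-1}/\tau_n\to G$ and $\sigma_n\sim n^{-(1-a)/(2-a)}$.

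The function $v_t=u_{tn^{a-1}}(nz)/n$ satisfies $\partial_tv=-Gv^\alpha+O(n^{a-1})$. By Gronwall's lemma, $v_t=g_{Gt}(z)+O(n^{a-1})$, uniformly for $t\le T$ and $z\in\mathbb H$ with $|z|\le2$. Since $\bar c_i(t)=c_i(Gt)$, Parseval's identity gives
$$\sup_{t\le T}\big\|n^{-1}[u_{tn^{a-1}}]-\bar c(t)\big\|=O(n^{a-1})=o(\sigma_n).$$
Both claims now follow from Theorem C(a) and part (a), after a linear change of time. ∎
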